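\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{ex}[pro]{Example}

\newcommand{\TT}{\mathcal T}
\newcommand{\sd}{\operatorname{sd}}

\title[Normalizing without strong irreducibility]{Normalizing Heegaard-Scharlemann-Thompson Splittings without Strong Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman showed that the thin levels of a strongly irreducible Heegaard-Scharlemann-Thompson (HST) splitting can be made normal, and its thick levels almost normal. We determine what becomes of this theorem under the two operations that produce weakly reducible splittings: stabilization and amalgamation.

There is a universal integer $k$ such that every stabilization of a strongly irreducible HST splitting without product pieces can be made entirely normal in the $k$th barycentric subdivision of any triangulation. In particular this holds for every Heegaard surface, of every genus, in a closed non-Haken 3-manifold. For amalgamations no such theorem is possible. We construct a link exterior with a sequence of minimal genus Heegaard surfaces such that, in any triangulation, only finitely many of them are isotopic to normal or almost normal surfaces.
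\end{abstract}
\maketitle

\section{Introduction}

Haken proved that an incompressible surface in an irreducible triangulated 3-manifold can be made normal. Rubinstein \cite{Ru} and Stocking \cite{St} proved that a strongly irreducible Heegaard surface can be made almost normal. Bachman \cite{Ba03} obtained both conclusions for the levels of a strongly irreducible {\it Heegaard-Scharlemann-Thompson} (HST) splitting, assuming that there is at most one maximal normal 2-sphere. Later work treats surfaces with boundary \cite{BDS} and topologically minimal surfaces \cite{Ba12}, where more exceptional pieces are allowed as the index grows. One use of such theorems is to place infinitely many surfaces under the control of finitely many branched surfaces, as in Li's work \cite{Li07,Li11}.

Each of these results makes an assumption about the compressing disks of the surface. Here we ask whether an assumption is needed. By Scharlemann and Thompson \cite{ST}, every Heegaard splitting of a closed irreducible 3-manifold other than $S^3$ arises from a strongly irreducible HST splitting by amalgamation and stabilization. So there are two operations to examine. Our main result is that, after a subdivision of bounded depth, one can allow any number of stabilizations and do without exceptional pieces. Write $\sd^k\TT$ for the $k$th barycentric subdivision of $\TT$.

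\medskip
\noindent {\bf Theorem \ref{t:main}} {\it There is an integer $k$ with the following property. Let $\TT$ be any triangulation of a compact orientable 3-manifold $M\ne S^3$, and let $\mathcal H$ be a strongly irreducible HST splitting of $M$.
\begin{enumerate}
\item A single isotopy of $M$ makes every thin level of $\mathcal H$ normal and every thick level almost normal in $\TT$.
\item Suppose no piece of $\mathcal H$ is a product. Let $\mathcal H'$ be obtained from $\mathcal H$ by stabilizing each thick level any number of times, possibly zero. Then a single isotopy of $M$ makes every level of $\mathcal H'$ normal in $\sd^k\TT$.
\end{enumerate}}
\medskip

Part (1) is Bachman's conclusion without the hypothesis on normal spheres. It follows from known methods, and is included because we need it in this form. The new statement is part (2). The integer $k$ depends on neither the manifold, the triangulation nor the genus.

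\medskip
\noindent {\bf Corollary \ref{c:nonhaken}} {\it If $\TT$ is a triangulation of a closed, orientable, irreducible, non-Haken 3-manifold, then every Heegaard surface is isotopic to a normal surface in $\sd^k\TT$.}
\medskip

Neither the subdivision nor the hypothesis on product pieces can be dropped (Examples \ref{e:subdivide} and \ref{e:products}). The statement one would most like to have is Corollary \ref{c:nonhaken} for all compact 3-manifolds, at least for irreducible splittings. Our second result is that this is false, even if we are free to choose the triangulation and consider only splittings of minimal genus.

\medskip
\noindent {\bf Theorem \ref{t:amalgam}} {\it There is a two-component link in $S^3$ whose exterior has irreducible Heegaard surfaces $H_1,H_2,\dots$, all of the minimal genus three, such that no branched surface carries isotopic copies of infinitely many of them. Hence, in any triangulation, only finitely many $H_n$ are isotopic to normal or almost normal surfaces.}
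\medskip

In particular, no finite enlargement of the list of exceptional pieces will extend the theorem to amalgamations. The example has boundary and contains essential tori. We do not know a closed or a hyperbolic example, and we have not computed $k$.

The main ideas of the proofs, and their antecedents, are as follows.

\begin{itemize}
\item An exceptional piece can be removed by a local change of triangulation; see for example Burton and Thompson \cite{BT}. The difficulty in Theorem \ref{t:main} is that the number of handles is unbounded. We put all of them into a spiral in one tetrahedron. The spiral is a Haken sum of the kind studied by Moriah, Schleimer and Sedgwick \cite{MSS}.

\item The surfaces $H_n$ differ by twisting along two tori, and cannot be made to meet both tori in essential curves. The building blocks are genus two splittings like those of Kobayashi \cite{Ko} and Morimoto and Sakuma \cite{MS}. We distinguish the $H_n$ by means of Bachman's critical surfaces \cite{Ba10}.

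\item Twisting carried by a branched surface forces essential intersections with tori. To prove this we compress the surface and remember the compressions as vertical arcs, following an idea of Li \cite{Li11}. We then enlarge the $I$-bundles in the complement, much as in Lackenby's generalised parallelity bundles \cite{La}. Unlike Li, we assume neither strong irreducibility nor 0-efficiency.
\end{itemize}

\section{Background material}

All 3-manifolds are compact and orientable. Triangulations need not be simplicial. The negative boundary of a compression body contains no 2-spheres.

A {\it weak reduction} of a Heegaard surface $H$ is a pair of disjoint compressing disks on opposite sides of $H$. If there is one whose two boundary curves are parallel, $H$ is {\it reducible}. If $H$ compresses to both sides and has no weak reduction, it is {\it strongly irreducible}. Finally, $H$ is {\it critical} if its compressing disks can be divided into two sets so that each set contains a weak reduction, and no weak reduction has one disk in each set.

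\begin{thm}
\label{t:cg}
{\rm [Haken \cite{Ha}, Casson-Gordon \cite{CG}]} Let $H$ be a Heegaard surface that divides $Y$ into compression bodies $V$ and $W$.
\begin{enumerate}
\item If $Y$ is reducible then so is $H$.
\item If $\partial_-V$ is compressible in $Y$, then some compressing disk in $W$ is disjoint from a complete system of disks for $V$.
\item If $Y$ is closed and $H$ is irreducible but has a weak reduction, then $Y$ is Haken.
\end{enumerate}
\end{thm}

We also use Waldhausen's theorem \cite{Wa1} that every Heegaard surface of $S^3$ is a stabilization of the 2-sphere. It implies that a reducible Heegaard surface of an irreducible manifold is stabilized.

\begin{thm}
\label{t:critical}
{\rm [Bachman \cite[Sections 2 and 3]{Ba10}]} Let $F$ be a closed incompressible surface, not necessarily connected, in an irreducible 3-manifold. A strongly irreducible or critical Heegaard surface of genus at least two can be isotoped to meet $F$ only in curves that are essential on both surfaces.
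\end{thm}

\begin{dfn}
An {\it HST splitting} of $M$ is a collection of disjoint, closed, connected surfaces in the interior of $M$, each designated a {\it thin level} or a {\it thick level}. The components of $M$ cut along the thin levels are the {\it pieces}. We require that each piece contain exactly one thick level, and that this be a Heegaard surface for it. The splitting is {\it strongly irreducible} if each thick level is strongly irreducible in its piece.
\end{dfn}

A splitting in the sense of \cite{Ba03} gives one of these when we pass to components and discard redundant parallel copies. We have no need to order the levels. We also triangulate $M$ itself, rather than a manifold containing it. By Theorem \ref{t:cg}, the pieces of a strongly irreducible splitting are irreducible and have incompressible boundary. So $M$ is irreducible, and $\partial M$ and the thin levels are incompressible.

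A closed surface is {\it normal} if it meets every tetrahedron in triangles and quadrilaterals. It is {\it almost normal} if this is true with a single exception, which is an octagon or two normal disks joined by an unknotted tube.

For a branched surface $B$, let $N(B)$ be its neighborhood fibered by intervals, with horizontal boundary $\partial_hN(B)$ and vertical boundary $\partial_vN(B)$ \cite{FO}. A surface is {\it carried} by $B$ if it lies in $N(B)$ and is transverse to the fibers. It is {\it fully carried} if it also meets every fiber. The normal and almost normal surfaces of a triangulation are carried by finitely many branched surfaces \cite{FO,Li07}.

\section{Normal surfaces in subdivisions}

Let $S$ be a closed surface transverse to a graph $\Gamma\subset M$. An {\it edge-compressing disk} is a disk whose boundary is the union of an arc in $S$ and an arc in the interior of an edge, and which is otherwise disjoint from $S\cup\Gamma$. A {\it $\Gamma$-disk} for $S$ is either an edge-compressing disk or a compressing disk for $S-\Gamma$ in $M-\Gamma$.

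\begin{lem}
\label{l:nodisks}
Let $\Gamma$ be the 1-skeleton of a decomposition of $M$ into polyhedra. Suppose $S$ meets each 2-cell in arcs that join distinct edges of the cell. Suppose it meets each 3-cell in disks, none of which meets a face in more than one arc. Then $S$ has no $\Gamma$-disk.
\end{lem}

\begin{proof}
Suppose there is one. An edge-compressing disk can be untwisted about its edge, so that no curve of its intersection with the open 2-cells ends on $\Gamma$. Subject to this, choose a $\Gamma$-disk $D$ with the fewest such curves. None of them is closed, by an innermost disk argument.

If there is an arc, take one that cuts off an outermost subdisk of $D$ missing $\Gamma$. Its endpoints lie on one disk of $S$ in a 3-cell, and hence on one arc of $S$ in a 2-cell. So it cuts a disk off that 2-cell. Surgery of $D$ along an outermost such disk yields a $\Gamma$-disk with fewer curves.

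Thus $D$ lies in one 3-cell. This is impossible, since the components of $S$ there are disks that meet each edge at most once.
\end{proof}

A {\it model} is a properly embedded branched surface in a tetrahedron whose boundary is a union of disjoint normal curves.

\begin{lem}
\label{l:models}
For each finite set of models there is an integer $k$ with the following property. Let $S$ be a closed surface without sphere components in a 3-manifold $M$ with triangulation $\TT$. Suppose the part of $S$ in each tetrahedron is normally isotopic to a surface carried by one of the models. Then $S$ is isotopic to a normal surface in $\sd^k\TT$.
\end{lem}

\begin{proof}
Write the tetrahedron $\Delta$ as the union of a smaller tetrahedron $\Delta'$ and a collar $\partial\Delta\times I$, and place a model $B$ in $\Delta'$. Triangulate $B$ so that its branch locus and its intersection with the edges are subcomplexes. The preimages of the triangles divide $N(B)$ into prisms. Extend this to a cell decomposition of $\Delta'$ in which the faces and edges of $\Delta'$ are subcomplexes. Divide the collar into four prisms, one over each face.

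Let $\Lambda_B$ be the union of the 1-skeleton of this decomposition of $\Delta'$ and the four edges that cross the collar. Some iterated derived subdivision of $\Delta$ contains $\Lambda_B$ as a subcomplex \cite[Chapter 1]{Ze}. That subdivision is carried to the barycentric one by an isotopy preserving the faces of $\Delta$. Since $\Lambda_B$ meets $\partial\Delta$ only in the vertices, it is isotopic rel $\partial\Delta$ into the 1-skeleton of $\sd^k\Delta$ for all large $k$. Fix $k$ that works for every model.

Isotope $S$ within each tetrahedron so that it is carried by a model in $\Delta'$, and is the trace of a normal isotopy in the collar. The decompositions above fit together to a cell decomposition of $M$, with 1-skeleton $\Gamma$, and $S$ satisfies the hypotheses of Lemma \ref{l:nodisks}. For the collar prisms this uses the fact that each normal arc of $S\cap\partial\Delta'$ projects injectively to $\partial B$. So $S$ has no $\Gamma$-disk. After an ambient isotopy, $\Gamma$ lies in the 1-skeleton of $\sd^k\TT$.

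Now apply the usual normalization procedure to $S$ in $\sd^k\TT$. Every compression that arises is along a curve that bounds a disk in $S-\Gamma$. As $M-\Gamma$ is irreducible, the compression, followed by discarding a sphere, is an isotopy fixing $\Gamma$. Every edge-compression that arises is along an edge outside $\Gamma$, and is also an isotopy fixing $\Gamma$. So the surface never acquires a $\Gamma$-disk, and the procedure ends at a normal surface isotopic to $S$.
\end{proof}

\section{Strongly irreducible splittings}

In this section $\Gamma$ is the 1-skeleton of $\TT$. The {\it disk graph} of a surface has a vertex for each isotopy class of $\Gamma$-disks. Two vertices are adjacent if they have representatives that are disjoint away from $\Gamma$.

\begin{thm}
\label{t:bds}
{\rm [Bachman, Derby-Talbot and Sedgwick \cite[Sections 4 and 5]{BDS}]} Let $M$ be irreducible, with incompressible boundary. Let $P$ be a closed, connected, two-sided surface that does not lie in a ball. If the disk graph of $P$ is disconnected, then $P$ is isotopic rel $\Gamma$ to an almost normal surface.
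\end{thm}

The first half of the next proof is the argument of \cite[Section 3]{BDS}, carried out between the thin levels.

\begin{pro}
\label{p:almost}
A strongly irreducible HST splitting of a triangulated manifold $M\neq S^3$ is isotopic to one whose thin levels are normal and whose thick levels are almost normal.
\end{pro}

\begin{proof}
The union $F$ of the thin levels is incompressible, so we may assume it is normal. Let $Y$ be a piece, with thick level $H$ and compression bodies $V$ and $W$. It suffices to make $H$ almost normal by an isotopy in $Y$. Note that $H$ does not lie in a ball, for otherwise $Y=S^3$. By Lemma \ref{l:nodisks}, $F$ has no $\Gamma$-disk. So any $\Gamma$-disk for a surface in $Y$, or any adjacent pair of them, can be isotoped into $Y$.

A {\it position} is a surface isotopic to $H$ in $Y$ and transverse to $\Gamma$, taken up to isotopy preserving $\Gamma$. Its {\it weight} is the number of its points on $\Gamma$. A compressing disk $D$ for $P-\Gamma$ is {\it honest} if $\partial D$ is essential in $P$. If it is dishonest, then compressing and discarding a sphere gives a position $P/D$ of smaller weight.

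Consider sequences of positions in which consecutive terms differ by a dishonest compression, the first term has an honest disk in $V$, and the last has one in $W$. Such sequences exist. Indeed, shrinking a compressing disk for $H$ makes it miss $\Gamma$. We can do so on either side without passing a vertex, and each tangency with an edge on the way is a dishonest compression or its inverse. Choose a sequence whose weights, listed in non-increasing order, are lexicographically least.

Let $P$ be a term of greatest weight. It has two distinguished disks: those leading to its neighbors, or the honest ones if it is an end of the sequence. Suppose they are joined by a path in the disk graph. Replace each edge-compressing disk on the path by the frontier of its neighborhood, which is a dishonest disk. Two edge-compressing disks that meet in a single point give the same position $P/D$. Two compressing disks on the same side are joined by a chain of disjoint ones, by outermost arc surgery. So we may assume that consecutive disks $D,D'$ are disjoint or have $P/D=P/D'$. When they are disjoint there are three possibilities.
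\begin{itemize}
\item Both are dishonest. Then $P/D$ and $P/D'$ are joined through positions lighter than $P$. We compress along both disks if the disks they bound in $P$ are disjoint, and along the outer one if these are nested.
\item Only $D$ is honest. Then $D$ is an honest disk for $P/D'$.
\item Both are honest. Then they lie on the same side, by strong irreducibility.
\end{itemize}
Replace $P$ by these lighter positions, breaking the sequence at each honest disk. One of the resulting segments runs from an honest disk in $V$ to one in $W$. This contradicts our choice of sequence. So the disk graph of $P$ is disconnected.

By Theorem \ref{t:bds} there is a homeomorphism $h$, isotopic to the identity rel $\Gamma$, such that $h(P)$ is almost normal. If $F$ is empty we are done. Otherwise, remove the closed curves in which $h(F)$ meets the faces by isotopies across balls that miss $\Gamma$, and hence miss $h(P)$. The resulting surface has no $\Gamma$-disk, so it is normal. It meets $\Gamma$ in the same points as $F$, so a normal isotopy rel $\Gamma$ takes it to $F$.

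We may therefore assume that $h(Y)=Y$. The group $\pi_1Y$ injects into $\pi_1M$, and the isotopy fixes a point of $\Gamma$ inside $Y$. So $h$ induces the identity on $\pi_1Y$. An orientation-preserving homeomorphism of a Haken manifold with incompressible boundary that is homotopic to the identity is isotopic to it \cite[Theorem 7.1]{Wa2}. Hence $h(P)$ is isotopic to $H$ in $Y$.
\end{proof}

\section{Stabilizing inside a ball}

A properly embedded surface in a ball is {\it standard} if it is obtained from a Heegaard surface of $S^3$ by removing an open ball that meets the surface in a disk. By Waldhausen's theorem, replacing a small disk of a Heegaard surface by a standard surface of genus $s$ stabilizes it $s$ times.

\begin{lem}
\label{l:spiral}
There are finitely many branched surfaces in the ball, each bounded by one circle, which together carry a standard surface of every genus.
\end{lem}

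\begin{proof}
Write $S^3=U_0\cup(K\times[0,1])\cup U_1$, where the $U_i$ are handlebodies of genus two. Let $d\subset K$ be a curve that is {\it primitive} in $U_0$, meaning that it meets some disk of $U_0$ once. Let $\theta\colon K\to\mathbb R/\mathbb Z$ be zero outside an annulus about $d$, and wind once around the circle across this annulus. For $n\ge1$ put
\[Y_n=\{(x,s)\in K\times[0,1] : ns-\theta(x)\in[\tfrac14,\tfrac34] \bmod 1\}.\]
Then $Y_n\cong R_n\times I$, where $R_n$ is a chain of $n$ copies of $K$ cut along $d$. So $Y_n$ is a handlebody of genus $2n+1$.

The rest of $K\times[0,1]$ is a chain of $n+1$ thickened copies of $K$ cut along $d$. The first copy can be absorbed into $U_0$ and the last into $U_1$. So the exterior of $Y_n$ is obtained from $R_{n-1}\times I$ by attaching $U_0$ and $U_1$ to its two vertical annuli, along neighborhoods of $d$. Here $R_0$ is an annulus. Since $d$ is primitive in $U_0$, attaching $U_0$ amounts to adding a 1-handle. The core of the other annulus is primitive in the result: it meets once the vertical disk over an arc joining the two boundary circles of $R_{n-1}$. So attaching $U_1$ gives a handlebody, and $\partial Y_n$ is a Heegaard surface.

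The surface $\partial Y_n$ is the sum of $2n$ parallel copies of $K$ and the torus bounding $\theta^{-1}[\frac14,\frac34]\times[0,1]$, with all double curves resolved in the same direction. So for every $n$ it is carried by the branched surface obtained by smoothing the union of this torus and $K\times\{\frac12\}$. Moreover, all the $\partial Y_n$ pass exactly once over the annulus of the torus that lies in $K\times\{0\}$.

Adding a trivial handle on this annulus gives a second branched surface, which carries Heegaard surfaces of genus $2n+2$. Remove a small ball centered on the same annulus from each of the two. The genera $0$, $1$ and $2$ need three more surfaces.
\end{proof}

\section{A family of amalgamations}
\label{s:example}

Let $X$ be the exterior of the Whitehead link, a hyperbolic two-bridge link. Write $\partial X=T\sqcup P$, and let $\mu,\lambda\subset T$ be a meridian and a longitude. The upper tunnel $u$ is an arc from $T$ to $P$. Its exterior in $X$ is the exterior of a trivial two-string tangle, which is a genus two handlebody in which $\mu$ is primitive.

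Attach a solid torus to $X$ along an annulus about $\mu$ that misses $u$, so that $\mu$ winds three times around the solid torus. The result has two boundary tori, $P$ and $F$. A copy of $T$, pushed inside, divides it into a copy of $X$ and a cable space with regular fiber $\mu$. Since $\mu$ is primitive, the exterior of $u$ is still a genus two handlebody.

Take two copies $M_1,M_2$ of this manifold. Write $X_i,T_i,P_i,u_i$ for the objects above, $Q_i$ for the cable space, and $h_i$ for the slope of its fiber on $F$. Let
\[M=M_1\cup_FM_2,\]
glued so that $h_1\ne h_2$ and the $u_i$ have different endpoints. The meridional filling of $P_i$ turns $M_i$ into a solid torus. We can glue these solid tori to form $S^3$, with $h_1$ meeting the second meridian once. So we may take $M$ to be the exterior of a two-component link.

The JSJ tori of $M$ are $T_1$, $F$ and $T_2$. Every incompressible torus is isotopic to one of these or to a boundary component, and $M$ contains no Klein bottle. In the associated Bass-Serre tree, two distinct edge groups at an $X_i$-vertex intersect trivially. At a $Q_i$-vertex they intersect in the fiber subgroup. As $h_1\ne h_2$, we obtain the following.

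\begin{lem}
\label{l:tree}
An essential curve in $T_i$ is not homotopic into $T_{3-i}$, $P_1$ or $P_2$. An essential curve in $F$ that is homotopic into $T_i$ has slope $h_i$.
\end{lem}

Let $u_i^n$ be the image of $u_i$ under $n$ Dehn twists along $T_i$ in the direction $\lambda$. Let $N_i$ be a regular neighborhood of $P_i\cup u_i^n$ in $M_i$. Put
\[V=\overline{M_1-N_1}\cup N_2,\qquad W=\overline{M_2-N_2}\cup N_1.\]
Each is the boundary connected sum of a genus two handlebody and a collar of a boundary torus. So $H_n=V\cap W$ is a Heegaard surface of genus three. It is an amalgamation along $F$.

\begin{lem}
\label{l:euler}
No Heegaard surface of $M$ of genus at most three meets $T_1\cup T_2$ only in curves that are essential on the tori. The Heegaard genus of $M$ is three.
\end{lem}

\begin{proof}
Suppose $H$ is such a surface, isotoped to have as few curves as possible. It meets both tori, since neither lies in a compression body. No component of $H$ cut along the curves is a disk. No component of $H\cap X_i$ is an annulus, since an annulus would be parallel into $T_i$. The number of curves on $T_i$ is even because $H$ separates. Hence $\chi(H\cap X_i)\le-2$ for $i=1,2$. It follows that $H\cap(Q_1\cup Q_2)$ consists of annuli. As $H$ is connected, one of them joins $T_1$ to $T_2$. This contradicts Lemma \ref{l:tree}.

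By Theorem \ref{t:critical}, then, no genus two splitting is strongly irreducible. A genus two splitting with a weak reduction is reducible, and so stabilized. But $\pi_1M$ is not abelian, so there is no splitting of genus less than two.
\end{proof}

\begin{dfn}
A weak reduction $(D,E)$ of $H_n$, with $D\subset V$, is {\it good} if $D$ cuts a collar of $P_2$ off $V$, $E$ cuts a collar of $P_1$ off $W$, and the third torus $F'$ produced by compressing along both is isotopic to $F$.

The arc dual to $D$ joins $F'$ to the collar of $P_2$. Using this arc to connect base points, we obtain two subgroups of $\pi_1M$: the group of the side of $F'$ that contains $P_1$, and $\pi_1P_2$. Let $a_2$ be the conjugacy class of this pair of subgroups. Define $a_1$ in the same way, using $E$ and exchanging the indices.
\end{dfn}

The meridian disks of $u_2^n$ and $u_1^n$ form a good weak reduction. Call its invariants $a_1(n)$ and $a_2(n)$.

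\begin{lem}
\label{l:twists}
For each $i$, the classes $a_i(n)$ are distinct. They are fixed by every Dehn twist along a torus that is not isotopic to $T_i$.
\end{lem}

\begin{proof}
Take $i=2$. The class $a_2(n)$ is that of $(\pi_1M_1,\lambda^n\Pi\lambda^{-n})$, where $\Pi\subset\pi_1X_2$ is the group of $P_2$ determined by $u_2$. Suppose $g$ conjugates the pair for $m$ to the pair for $n$. In the Bass-Serre tree, $g$ preserves the minimal subtree of $\pi_1M_1$. It also fixes the vertex of $\pi_1X_2$, which is the only vertex fixed by either conjugate of $\Pi$. So it fixes the two edges between them, and $g\in\pi_1F\cap\pi_1T_2=\langle\mu\rangle$. Thus some $\mu^j\lambda^{m-n}$ normalizes $\Pi$ in $\pi_1X_2$. Since $X_2$ is hyperbolic and $\Pi$ belongs to the other cusp, this element is trivial. So $m=n$.

A compressible torus bounds a solid torus or lies in a ball. A twist along it, or along a boundary-parallel torus, induces an inner automorphism. A twist along $T_1$ or $F$ can be chosen to fix $M_2$ pointwise.
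\end{proof}

\begin{lem}
\label{l:rigid}
Every weak reduction of $H_n$ is good, and has invariants $a_1(n)$ and $a_2(n)$. In particular $H_n$ is irreducible.
\end{lem}

\begin{proof}
Let $(D,E)$ be good, and let $(D,E')$ be any weak reduction. We claim that it is good, with the same invariants. Let $V_D$ be the genus two handlebody that $D$ cuts off $V$.

Suppose $\partial E'$ can be isotoped into the punctured torus bounded by $\partial D$. Since $P_2$ is incompressible, it is parallel to $\partial D$. Then $E'$ cuts off $W$ a solid torus, or a collar of $P_1$, that carries $\pi_1P_2$. This is impossible. So $\partial E'$ is essential in $\partial V_D$.

The exterior of $V_D$ is the union, along $F'$, of a copy of $M_2$ and a compression body. The latter consists of collars of $F'$ and $P_1$ joined by a 1-handle, so it has only one compressing disk. As $F'$ is incompressible,
\begin{equation}
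\label{e:unique}
\text{$E$ is the only compressing disk in the exterior of $V_D$, up to isotopy.}
\end{equation}
So $\partial E'$ divides $\partial V_D$ into two punctured tori, carrying $\pi_1F$ and $\pi_1P_1$. The one that does not contain the copy of $D$ bounds, together with $E'$, a solid torus or a collar of $P_1$ in $W$. It must therefore be the second one, and $(D,E')$ is good.

By \eqref{e:unique}, the torus $F'$ and the arc dual to $E$ change only by an isotopy, so $a_1$ is unchanged. The first subgroup in $a_2$ is the image of $\pi_1V_D$, so $a_2$ depends only on $D$. This proves the claim. The same holds with the two sides exchanged.

Let $\mathcal C$ be the set of disks that belong to a good weak reduction with invariants $a_1(n)$ and $a_2(n)$. By the claim, any weak reduction with one disk in $\mathcal C$ is of this kind. If there were any other weak reduction, then $\mathcal C$ and its complement would show that $H_n$ is critical. This contradicts Theorem \ref{t:critical} and Lemma \ref{l:euler}.
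\end{proof}

\section{The complement of a carried surface}

In this section $M$ is connected, has non-empty boundary, and contains no Klein bottle.

\begin{dfn}
A {\it decomposition} of a 3-dimensional submanifold $C\subset M$ is an expression $C=G\cup J$, where $J$ is an $I$-bundle in the interior of $M$ with horizontal boundary $J\cap\partial C$ and vertical boundary $J\cap G$. The components of $G$ are {\it guts}, and those of $J$ are {\it slabs}. The components of $J\cap\partial C$ are {\it faces}, and the annuli of $J\cap G$ are {\it walls}. A wall is {\it bad} if exactly one of its ends is essential in $\partial C$, and {\it trivial} if neither is.
\end{dfn}

Let $S$ be a closed two-sided surface fully carried by $B$. As in \cite{FO}, thicken it to $S\times I\subset N(B)$, with $\partial_hN(B)\subset S\times\partial I$. The components of $\overline{M-S\times I}$ are the {\it gaps} of $S$. They have a decomposition whose guts are the components of $\overline{M-N(B)}$ and whose walls are those of $\partial_vN(B)$. Thus the guts and walls depend only on $B$. A {\it vertical arc} is a fiber of a slab that does not lie in a wall.

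\begin{lem}
\label{l:compress}
If a gap $C$ of $S$ has a bad wall, then $S$ has a compressing disk $D$ in $C$ with the following properties.
\begin{enumerate}
\item The compressed surface $S'$ is fully carried by one of finitely many branched surfaces determined by $B$.
\item The arc dual to $D$ is a vertical arc for $S'$.
\item There is a disk $\delta\subset\partial C$ such that each of a given finite set of vertical arcs for $S$ meets $D$ once for each of its endpoints in $\delta$. The surface $S'$ cuts these arcs into vertical arcs.
\end{enumerate}
\end{lem}

\begin{proof}
Among the disks in $\partial C$ bounded by an end of a bad wall $A$, let $\delta$ be innermost. Suppose $\delta$ contains the face adjacent to $\partial\delta$. This face is planar and misses the other end of $A$, so its slab is a product. By the choice of $\delta$, the other walls of the slab are trivial. So the opposite face is planar, with at most one essential boundary curve. It then has none, which contradicts the fact that $A$ is bad. Hence, near its boundary, $\delta$ lies on the same side of $A$ as the gut.

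Let $D$ be $A\cup\delta$, pushed into $C$. The compression adds two copies of $\delta$, which are transverse to the fibers of a slight enlargement of $N(B)$. It also adds two copies of $A$. One leads from the slab side of $A$ to the gut side, and can be tilted to be transverse to the fibers. The other turns back into the gut, and we add it to $B$ as an annular sector. The result carries $S'$ and depends only on $B$ and $A$. Discarding the unused sectors gives (1). The dual arc is a fiber between the two copies of $\delta$, which gives (2). For (3), keep the two annuli close to $A$.
\end{proof}

Now let $C=G\cup J$ be any decomposition without bad walls, where $C$ is irreducible and no component of $C$ is a ball. The ends of a trivial wall $A$ bound unique disks $\delta_0,\delta_1\subset\partial C$. There are two cases.
\begin{itemize}
\item The disks are disjoint. Then $A\cup\delta_0\cup\delta_1$ bounds a ball $P\subset C$, which we call a {\it plug}.
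\item They are nested, say $\delta_1\subset\delta_0$. Then $A\cup\delta_1$, pushed into $C$, cobounds a ball $b$ with $\delta_0$. This ball is the union of a collar of $\delta_1$ and a region $P$ bounded by $A$ and the annulus $\overline{\delta_0-\delta_1}$. We call $P$ a {\it fold}. Both $C$ and $\overline{C-P}$ are isotopic in $M$ to $\overline{C-b}$.
\end{itemize}
A {\it pocket} is a plug or a fold. Two pockets cannot cover a component of $C$, since $\partial C$ contains no sphere. As their walls separate, they are nested or disjoint.

Let $C'$ be obtained from $C$ by removing those maximal pockets that are folds. It is isotopic to $C$. Let $G'$ be the union of the guts that lie in no pocket, and let $J'=\overline{C'-G'}$.

\begin{lem}
\label{l:core}
The expression $C'=G'\cup J'$ is a decomposition, in which each maximal pocket that is a plug is the union of the fibers over a disk. Each slab of $J'$ either is a plug or has no trivial wall. In particular the faces of $J'$ are $\pi_1$-injective in $\partial C'$.
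\end{lem}

\begin{proof}
Suppose a fold $P$, with disks $\delta_1\subset\delta_0$, has a slab $J_0$ on the other side of its wall. Then $\delta_1$ contains the face of $J_0$ through $\partial\delta_1$. So $J_0$ is a product over a planar surface, and all of its walls are trivial. The face through $\partial\delta_0$ therefore lies in a disk bounded by an end of another wall $A'$ of $J_0$. This disk contains $\delta_0$, and hence the other end of $A'$. So $A'$ cuts off a fold containing $J_0$ and $P$, and $P$ is not maximal.

Thus the folds that we removed were attached to guts. Each remaining maximal pocket is a plug. If it is attached to a gut, it becomes a slab over a disk. If it is attached to a slab, the $I$-bundle extends over it. A slab that lies in no pocket has such a plug on each of its trivial walls, so after this extension none of its walls is trivial.
\end{proof}

We need the following form of Haken's finiteness theorem. By {\it bounded topology} we mean that only finitely many homeomorphism types occur.

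\begin{lem}
\label{l:haken}
Let $N$ be irreducible, with no closed component and no Klein bottle. Consider a set of two-sided $\pi_1$-injective surfaces in $N$ without sphere components, all with the same boundary, and of bounded topology. This set is finite up to isotopy rel $\partial N$ and Dehn twists along tori in $N$.
\end{lem}

\begin{proof}
The basic case is classical; see \cite{JO} and \cite[Sections 4.1 and 6.3]{Ma}. Let $\Theta_0$ be a union of incompressible tori in the boundary of an irreducible manifold $N_0$. Suppose that every incompressible torus, and every incompressible annulus with boundary in $\Theta_0$, is parallel into $\Theta_0$. Consider incompressible surfaces of bounded topology, with prescribed boundary outside $\Theta_0$, with essential boundary in $\Theta_0$, and with no annulus parallel into $\Theta_0$. There are finitely many of these, up to isotopy fixed on $\partial N_0-\Theta_0$.

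In general, let $\Theta$ consist of the JSJ tori of $N$ and one torus from each isotopy class of incompressible boundary tori. Isotope each surface rel $\partial N$ to meet $\Theta$ minimally. Each component of $N$ cut along $\Theta$ either is covered by the basic case, or is a Seifert space with boundary in $\Theta$ over an orientable orbifold of negative Euler characteristic. In a Seifert space the surface is vertical, or horizontal of bounded degree. Adjacent Seifert spaces have different fiber slopes. So on every torus of $\Theta$ there are finitely many possibilities for the curves of intersection, up to isotopy.

With these curves given, the vertical surfaces correspond to systems of boundedly many arcs and curves in the base. Such systems are finite up to Dehn twists, which lift to twists along vertical tori. A horizontal surface of degree $d$ is determined by its homology class. Two with the same boundary differ by a sum of classes of vertical tori, and a twist in the fiber direction adds $d$ times such a class. So these too are finite up to twists. Finally, there are finitely many ways to reassemble the surfaces across $\Theta$, up to twists along $\Theta$.
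\end{proof}

\begin{pro}
\label{p:finite}
For each $n$ let $C_n=G_n\cup J_n$ be a decomposition without bad walls, where $C_n$ is irreducible, has no ball component and contains $\partial M$. Let $t_n$ be a set of vertical arcs, none of which lies in a fold. Suppose that
\begin{enumerate}
\item $\overline{M-C_n}$ is the product of a closed surface with an interval;
\item the guts and their walls are independent of $n$, apart from some solid torus guts that are themselves folds;
\item $\partial C_n$ has bounded topology, and the numbers of walls and of arcs are bounded.
\end{enumerate}
Then, along a subsequence, the following hold. The manifold $N=\overline{M-G_n'}$ is irreducible and independent of $n$. The union $\Sigma_n$ of the faces of $J'_n$ is incompressible in $N$. Any two pairs $(C_n',t_n)$ differ by an isotopy of $M$ and a product of Dehn twists along tori in $N$.
\end{pro}

\begin{proof}
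By (2), we may assume that $G_n'$ and the walls of $J'_n$ are independent of $n$. So $N$ and $\partial\Sigma_n$ are too. As $\partial M\subset G'_n$, no component of $N$ is closed. Cutting $N$ along $\Sigma_n$ gives $J_n'$ and the product $\overline{M-C_n'}$. These are irreducible, and by Lemma \ref{l:core} the surface $\Sigma_n$ is $\pi_1$-injective in both. So $N$ is irreducible, and $\Sigma_n$ is $\pi_1$-injective in it.

By (3) and Lemma \ref{l:haken} we may twist, isotope and pass to a subsequence so that $\Sigma_n$ is independent of $n$. As $J_n'$ is a union of complementary regions of $\Sigma_n$, we may assume the same of $J_n'$ and $C_n'$. The fibering of $J'_n$ is unique up to isotopy.

It remains to place the arcs. Each is a fiber of $J_n'$, or lies in a maximal pocket that is a plug. Such a plug is made of boundedly many guts, taken from a finite list, and of slabs with planar faces. So there are finitely many homeomorphism types of a plug together with its wall and its arcs. The plugs are fibered cylinders over disks, and these, like single fibers, can be slid freely within a connected $I$-bundle. Finally, there are only finitely many isotopy classes of homeomorphisms of $D^2\times I$ preserving $\partial D^2\times I$. So there are finitely many possibilities for $t_n$ up to isotopy, and we pass to a subsequence once more.
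\end{proof}

\section{Which splittings can be normalized}

\begin{thm}
\label{t:main}
There is an integer $k$ with the following property. Let $\TT$ be any triangulation of a compact orientable 3-manifold $M\ne S^3$, and let $\mathcal H$ be a strongly irreducible HST splitting of $M$.
\begin{enumerate}
\item A single isotopy of $M$ makes every thin level of $\mathcal H$ normal and every thick level almost normal in $\TT$.
\item Suppose no piece of $\mathcal H$ is a product. Let $\mathcal H'$ be obtained from $\mathcal H$ by stabilizing each thick level any number of times, possibly zero. Then a single isotopy of $M$ makes every level of $\mathcal H'$ normal in $\sd^k\TT$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{p:almost}. For part (2), start from that position. We must keep the tubes and stabilizations of many different levels from crowding into one tetrahedron.

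Let $U$ be the union of the levels, with the exceptional tubes compressed. Each thick level gives at most two components of $U$. In each tetrahedron the disks of $U$ form at most five stacks of normally parallel disks. The {\it depth} of a disk is its place in its stack, counted from the nearer end. A {\it parallel region} is the region between two consecutive disks of a stack.

We claim that every component of $U$ has a disk of depth at most five. Suppose some component does not. Then the next five complementary regions on each side of it are made of parallel regions, and so are $I$-bundles. These cannot fill up $M$, since they contain no vertex. So on at least one side they are five distinct products, and $U$ has six consecutive parallel components. At most one of these is a thin level, since no piece is a product. Hence three consecutive ones come from a single thick level, which is impossible.

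If an exceptional tube lies in a parallel region, slide it through the parallel regions. If it can reach a region that is not parallel, put it there, unknotted; its feet are then on disks of depth one. If it cannot, it lies in an $I$-bundle over a closed surface, and by the claim we can slide its feet to disks of depth at most six.

Now stabilize each thick level inside a small ball that meets one of its disks of depth at most six, using a surface from Lemma \ref{l:spiral}. Each disk of $U$ belongs to one level, so it meets at most one tube and one such ball. The disks of depth greater than six in a stack are untouched, and are carried by a single disk. So in every tetrahedron the levels of $\mathcal H'$ are carried by a model from one finite list, which is independent of $M$, $\TT$ and $\mathcal H'$. Apply Lemma \ref{l:models}.
\end{proof}

\begin{cor}
\label{c:nonhaken}
If $\TT$ is a triangulation of a closed, orientable, irreducible, non-Haken 3-manifold, then every Heegaard surface is isotopic to a normal surface in $\sd^k\TT$.
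\end{cor}

\begin{proof}
If the manifold is not $S^3$, then by Theorem \ref{t:cg} every Heegaard surface is a stabilization of a strongly irreducible one, and Theorem \ref{t:main} applies. In $S^3$, the Heegaard sphere is isotopic to a vertex link. The other Heegaard surfaces are obtained from a vertex link of $\TT$ by inserting a surface from Lemma \ref{l:spiral}, so they are carried by the same list of models.
\end{proof}

\begin{ex}
\label{e:subdivide}
The subdivision is necessary. Take the one-tetrahedron triangulation of $L(4,1)$. A normal surface without vertex links is determined by its quadrilaterals, which are all of one type. So it is a multiple of one of at most three surfaces. A connected almost normal surface is determined by its octagon, or is obtained by tubing a normal surface with at most two components. Hence there are finitely many connected normal or almost normal surfaces, and no Heegaard surface of large genus is among them.
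\end{ex}

\begin{ex}
\label{e:products}
A restriction on product pieces is necessary. Take many parallel copies of an incompressible surface as thin levels. In each product between them, two parallel copies joined by a vertical tube form a strongly irreducible thick level. No two of these thick levels are parallel. But a triangulation admits only boundedly many disjoint, non-parallel normal surfaces.
\end{ex}

\begin{thm}
\label{t:amalgam}
There is a two-component link in $S^3$ whose exterior has irreducible Heegaard surfaces $H_1,H_2,\dots$, all of the minimal genus three, such that no branched surface carries isotopic copies of infinitely many of them. Hence, in any triangulation, only finitely many $H_n$ are isotopic to normal or almost normal surfaces.
\end{thm}

\begin{proof}
Let $M$ and $H_n$ be as in Section \ref{s:example}. By Lemmas \ref{l:euler} and \ref{l:rigid}, the $H_n$ are irreducible and of minimal genus. Suppose infinitely many are carried by one branched surface. We pass to subsequences without comment, and often omit $n$ from the notation. In particular, at each stage we assume that our surfaces are fully carried by a single branched surface $B$.

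If $H_n$ has a bad wall, we may assume by symmetry that it has one in $V$. Apply Lemma \ref{l:compress} on the side of $V$ until no bad wall remains there. This takes at most six steps, because the disks have disjoint, non-parallel, essential boundaries in $H_n$. Call the resulting surface $S$.

The gaps of $S$ are the components of $V$ cut along the disks, and a single gap $C$ on the other side. The arcs dual to the disks are vertical arcs in $C$, and $W$ is their exterior in $C$. Let $V_0$ be the union of the gaps in $V$ that are not balls, and let $Y=\overline{M-V_0}$. Then $H_n$ is a Heegaard surface of $Y$. So $Y$ is irreducible, by Theorem \ref{t:cg}.

\medskip
\noindent{\it Case 1: $C$ has no bad wall.}

We first dispose of the balls. Consider the connected graph whose vertices are the gaps in $V$ and whose edges are the dual arcs. Choose a spanning forest in which each tree contains exactly one component of $V_0$. Let $C^+$ be obtained from $C$ by drilling out the arcs of the forest, and let $t$ be the set of remaining arcs. Then $C^+$ is isotopic to $Y$, and the region between $C^+$ and $V_0$ is a product.

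Give $C^+$ a decomposition by making a collar of each drilled hole into a new gut. Each new gut is a solid torus and a fold. We have only tubed trees of spheres onto the other components of $S$, so the end of an old wall is essential in $\partial C^+$ exactly when it was essential in $\partial C$. Thus there is still no bad wall.

No arc of $t$ lies in a fold. Otherwise it would close up, along the disk $\delta_0$ of the fold, to a core of a handle of $V$ that lies in a ball. The exterior of this core is reducible and has $H_n$ as a Heegaard surface. So $H_n$ would be reducible, by Theorem \ref{t:cg}. Proposition \ref{p:finite} therefore applies to $V_0\cup C^+$ and $t$.

Next we check that removing a fold $P$ from $C^+$ changes $W$ only by an isotopy. If no arc of $t$ ends on $\delta_1$, then the ball $b$ of the fold misses $t$, and this is clear. Otherwise $\partial\delta_1$ is essential in $H_n$. It bounds a disk in $V$, so it bounds none in $W$. Hence the wall of $P$ is incompressible in $W$. If $P$ were not a solid torus, then $\partial P$ would be incompressible in $W$, and so parallel to $P_1$, although it lies in a ball. Thus $P$ is a solid torus. Its wall is longitudinal because $b$ is a ball, so we can isotope across $P$.

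So $W$ is isotopic to the exterior of $t$ in $(C^+)'$. By Proposition \ref{p:finite}, any two of our surfaces $H_n$ differ by an isotopy and twists along tori in a fixed manifold $N$. By Lemmas \ref{l:twists} and \ref{l:rigid}, $N$ contains tori $T_1'$ and $T_2'$ that are isotopic in $M$ to $T_1$ and $T_2$.

By Lemma \ref{l:tree}, these tori meet only in inessential curves. As $N$ is irreducible, we can isotope them in $N$ to be disjoint, and then to meet $\Sigma_n$ only in essential curves. Every slab of $(C^+)'$ has a wall, since $(C^+)'$ is connected and contains $P_1$. So we can slide the arcs of $t$, together with the plugs that contain them, to be close to the walls and away from the tori. Then $H_n$ meets $T_1'\cup T_2'$ only in essential curves. This contradicts Lemma \ref{l:euler}.

\medskip
\noindent{\it Case 2: $C$ has a bad wall.}

In this case at least one compression has been made, and the frontier of $Y$ is compressible in $Y$. By Theorem \ref{t:cg}, some disk $E\subset W$ is disjoint from a complete system of disks for the compression body $V\cap Y$. By Lemma \ref{l:rigid}, each disk of the system cuts a collar of $P_2$ off $V$. Disjoint disks of this kind are parallel. So $V\cap Y$ is a boundary connected sum of two products, and it has only one compressing disk $D$. Hence exactly one compression was made. Its dual arc $\zeta$ joins $\partial V_D$ to a torus $P_2'$ parallel to $P_2$.

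Apply Lemma \ref{l:compress} to $C$. By \eqref{e:unique}, the result consists of three tori $P_1'$, $F'$ and $P_2'$, isotopic to $P_1$, $F$ and $P_2$. Let $C_i\cong M_i$ be the gap between $F'$ and $P_i'$. The new dual arc $\zeta_1$ is a vertical arc in $C_1$ from $F'$ to $P_1'$, and it determines $a_1(n)$.

The endpoints of $\zeta$ lie on different components of $S$, so $\zeta$ meets the new disk at most once. It is therefore either uncut, or cut into three vertical arcs. In the second case the middle arc crosses $C_1$, the first lies in the collar of $P_1$, and the last lies in $C_2$. In both cases $\zeta$ ends with a vertical arc $\zeta_2\subset C_2$ from $F'$ to $P_2'$, and the rest of $\zeta$ lies on the other side of $F'$. So $\zeta_2$ determines $a_2(n)$. As $C_i$ is not an $I$-bundle over a closed surface, we can slide $\zeta_i$ to a fixed position next to a wall.

We now enlarge the guts, so that each gap records the guts of its neighbors. Let $Z\subset P_1'\cup F'\cup P_2'$ be the image of $\partial_hN(B)$ under the projection of the thickened tori onto the tori. Transfer from the slabs to the guts a fibered regular neighborhood of all fibers that have an endpoint over $Z$. Keep a thin cylinder about each $\zeta_i$ as a slab. Apart from the walls, the fibers with an endpoint over $Z$ are just the first and last intervals between sheets on the fibers of $N(B)$. So up to isotopy there are finitely many possibilities for the enlarged guts, and we may assume they are independent of $n$.

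There is no bad wall, because the tori are incompressible. Neither $\zeta_i$ lies in a fold, because each joins two different tori. So Proposition \ref{p:finite} applies to the four gaps, with the new decomposition and $t=\{\zeta_1,\zeta_2\}$. Removing a fold changes the picture only inside a ball, and does not change the classes that the $\zeta_i$ determine. By Lemma \ref{l:twists}, $N$ again contains tori $T'_1$ and $T_2'$ isotopic to $T_1$ and $T_2$. Make each meet $\Sigma_n$ in essential curves.

The torus $T_i'$ must meet $C_i'$, since $T_i$ cannot be isotoped into the complement of $C_i$. It misses the guts, and it cannot lie in a slab of $C'_i$, since those are handlebodies. So it meets a face of $C_i'$ in an essential curve. By Lemma \ref{l:tree}, this curve lies on the torus isotopic to $F$ and has slope $h_i$. Pushing it off the disks contributed by plugs, we obtain a curve of slope $h_i$ in $F'-Z$.

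Since $h_1\ne h_2$, these two curves intersect, and $F'-Z$ has a non-planar component. So in the original decomposition of $C_2$, before the guts were enlarged, some slab has a face that is $F'$ minus a union of disks. This slab lies in no pocket, and all of its walls are trivial. By Lemma \ref{l:core}, applied to that decomposition, $C_2$ is an $I$-bundle over a closed surface. But $C_2$ is homeomorphic to $M_2$. This contradiction completes the proof.
\end{proof}

\end{document}
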